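# Ideals in enveloping algebras of simple locally finite Lie algebras: finitarity and the ascending chain condition

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The ground field $F$ is algebraically closed of characteristic zero. Throughout, $L$ is an infinite-dimensional simple locally finite Lie algebra, of arbitrary cardinality. It is

- *locally simple* if every finite subset lies in a finite-dimensional simple subalgebra;
- *finitary* if it has a faithful representation by operators of finite rank.

Ideals of $U(L)$ are two-sided. A *Poisson ideal* of $S(L)$ is an $\operatorname{ad}L$-stable ideal. An ideal has *locally finite codimension* if the quotient algebra is locally finite.

### Previous results

Penkov and Petukhov [PP1] treated locally simple $L$ of countable dimension. They proved that if $L\not\cong\mathfrak{sl}_\infty,\mathfrak{so}_\infty,\mathfrak{sp}_\infty$, then all nonzero ideals of $U(L)$ and all nonzero Poisson ideals of $S(L)$ have locally finite codimension. They deduced Baranov's conjecture for this class. For the three exceptional algebras they classified the radical Poisson ideals. Their proof uses a chain of simple subalgebras, whereas a general $L$ need not even be locally semisimple [BS2].

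For the three exceptional algebras, the primitive ideals have since been classified [PP3, Fa]. The ascending chain condition (ACC) was known for:

- integrable ideals of $U(L)$, by work of Zhilinskii (see [PP1]);
- radical Poisson ideals [PP1], with broad generalizations to other radical ideals by Eggermont–Snowden [ES] and Bik [Bi];
- ideals stable under the much larger groups $GL_\infty\times GL_\infty$, acting on $S(\mathfrak{gl}_\infty)$, or $GL_\infty$, acting on $S(\mathfrak{so}_\infty)$ and $S(\mathfrak{sp}_\infty)$. Nagpal, Sam and Snowden [NSS] prove this for modules as well.

Whether all ideals of $U(L)$ satisfy ACC is left open in [PP1], and is Problem (b) of [PP2]. The question for non-radical invariant ideals of coordinate rings is raised in [ES].

### New results

The first theorem removes both local simplicity and countability from the theorem of Penkov and Petukhov.

**Theorem A.** *For any $L$, the following are equivalent:*

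1. *$S(L)$ has a nonzero Poisson ideal that is not of locally finite codimension;*
2. *$U(L)$ has a nonzero ideal that is not of locally finite codimension;*
3. *$L$ is finitary.*

*If $L$ is not finitary, every nonzero proper Poisson ideal has zero set $\{0\}$. In particular this holds for $\operatorname{gr}I$ whenever $0\ne I\subsetneq U(L)$.*

*Moreover, Baranov's conjecture holds for every $L$: the augmentation ideal is the only nonzero proper ideal of $U(L)$ if and only if $L$ is not diagonal.*

The second theorem passes from zero sets to the ideals themselves. It solves Problem (b) of [PP2], and answers the question of [ES] on ideals in the case of adjoint representations.

**Theorem B.**

1. *If $L$ is finitary, then $S(L)$ satisfies ACC on all Poisson ideals. So does $S(\mathfrak{gl}_\infty)$.*
2. *If $L$ is locally simple, then $U(L)$ satisfies ACC on all ideals.*

*In particular, every ideal of $U(\mathfrak{sl}_\infty)$, $U(\mathfrak{so}_\infty)$ and $U(\mathfrak{sp}_\infty)$ is finitely generated as a two-sided ideal.*

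We do not decide ACC for diagonal algebras that are not locally simple.

### Results used

Besides standard finite-dimensional theory, we use the following.

**(R1)** [BS1] Every finite subset of $L$ lies in a perfect finite-dimensional subalgebra.

**(R2)** [Ba1; see also BR, §1] $L$ is diagonal if and only if it embeds in a locally finite associative algebra.

**(R3)** [Ba2] A finitary $L$ is the finitary special linear algebra of a nondegenerate pairing $V\times V'\to F$, or the finitary orthogonal or symplectic algebra of a nondegenerate form on $V$. Thus every finite subset lies in a *standard* simple subalgebra, attached to a finite-dimensional nondegenerate subspace (or pair of subspaces). Over such a subalgebra, $V$ is the natural module plus a trivial module.

**(R4)** [BeR] Let $\mathfrak S_q$ act on $(F^{k|k})^{\otimes q}$ with the sign rule. The irreducible module labelled by a partition $\alpha$ of $q$ occurs if and only if $\alpha_{k+1}\le k$.

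**(R5)** [SST; independently FKK] For every $n$, the tensor power $F[z]^{\otimes n}$ is a noetherian module over the Lie algebra spanned by the $z^{j+1}\partial_z$, $j\ge0$. (The case $F=\mathbb C$ implies the general one, since a strictly ascending chain is witnessed over a countable subfield.)

**(R6)** [Hi] Every infinite sequence of words in a finite alphabet has an infinite subsequence in which each word is a scattered subword of the next.

## 2. Proof of Theorem A

Let $\mathcal M$ be the non-unital associative algebra generated by $\operatorname{ad}L$.

**Lemma 1.** *Given linearly independent $u_1,\dots,u_n\in L$ and arbitrary $y_1,\dots,y_n\in L$, some $w\in\mathcal M$ satisfies $wu_i=y_i$ for all $i$. Consequently $K\otimes L$ is simple for every field extension $K/F$.*

*Proof.* Let $\gamma\in\operatorname{End}_L(L)$ and $0\neq x\in L$. Write $\gamma x=wx$ with $w\in\mathcal M$. The vectors $\gamma^jx=w^jx$ lie in one finite-dimensional subalgebra. So $\gamma$ is an algebraic element of the division algebra $\operatorname{End}_L(L)$, and $\gamma\in F$. Now apply the Jacobson density theorem. ∎

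The next lemma adapts an ultraproduct argument familiar from J. I. Hall's work on finitary groups. A related criterion for diagonal algebras appears in [BR].

**Lemma 2.** *Let $E\subset L$ be a finite-dimensional subspace and $r$ an integer. Suppose that every finite-dimensional subalgebra $Q\supset E$ has a faithful representation $\pi_Q$ such that $\operatorname{rk}(\pi_Q(u)-c)\le r$ for some $0\ne u\in E$ and $c\in F$, both depending on $Q$. Then $L$ is finitary.*

*Proof.* Let $u_1,\dots,u_n$ be a basis of $E$, and let $x\in L$. Choose $w_j\in\mathcal M$ with $w_ju_i=\delta_{ij}x$. For every nonzero $u\in E$, the element $x$ is a multiple of some $w_ju$. Taking a commutator kills scalars and at most doubles rank. Hence $\operatorname{rk}\pi_Q(x)$ is bounded over all sufficiently large $Q$.

Take an ultrafilter on the set of these subalgebras that contains every set $\{Q':Q'\supset Q\}$. The ultrapower $K$ of $F$ is algebraically closed. On the ultraproduct of the $\pi_Q$, the algebra $L$ acts faithfully by operators of finite $K$-rank. Since $L_K=K\otimes L$ is simple, it is finitary. Let $V$ be its natural module, as in (R3). It remains to descend to $F$.

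A finite subset $B\subset L$ lies in the image of a homomorphism $\mathfrak s_K\to Q_K$, for some finite-dimensional simple $F$-algebra $\mathfrak s$ and some finite-dimensional subalgebra $Q\subset L$. The existence of such a homomorphism, together with preimages of the elements of $B$, is a finite system of polynomial equations over $F$. By the Nullstellensatz it has a solution over $F$. So $L$ is locally simple.

Choose a finite-dimensional simple $\mathfrak s_1\subset L$ such that $(\mathfrak s_1)_K$ contains a standard subalgebra of $L_K$. For any finite-dimensional simple $\mathfrak s$ with $\mathfrak s_1\subset\mathfrak s\subset L$, the $\mathfrak s_K$-module $V$ has exactly one nontrivial irreducible summand. Indeed, each such summand is nontrivial over the standard subalgebra. This summand has the form $K\otimes M_{\mathfrak s}$, with $M_{\mathfrak s}$ an irreducible $\mathfrak s$-module.

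Fix a Borel subalgebra of $\mathfrak s_1$. Let $v$ span the unique line of $\mathfrak s_1$-highest vectors of nonzero weight in $V$. After rescaling $M_{\mathfrak s}$ we have $v\in M_{\mathfrak s}$, so $U(\mathfrak s)v=M_{\mathfrak s}$. Taking the union over $\mathfrak s$ shows that $K\otimes U(L)v\to V$ is injective. Thus $L$ acts on the nontrivial module $U(L)v$ by operators of finite rank. ∎

### (1) or (2) implies (3)

Write $A$ for $S$ or $U$, and let $I\subset A(L)$ be the given ideal. Choose a finite-dimensional subalgebra $E$ such that $I\cap A(E)$ is nonzero and of infinite codimension. Fix $0\ne f\in\operatorname{gr}(I\cap A(E))$, and put $n=\dim E+1$.

We verify the hypothesis of Lemma 2 with $r=n$. By (R1) we may enlarge $Q\supset E$, so assume that $Q$ is perfect and $\dim Q>\max(248,(n+2)^2)$.

**Step 1: a simple algebra containing $Q$.** By Lemma 1, finitely many elements of $\mathcal M$ restrict to a basis of $\operatorname{End}_F(Q)$. Hence there is a finite-dimensional subalgebra $R\supset Q$ such that every ideal of $R$ meeting $Q$ nontrivially contains $Q$. Let $P$ be the ideal of $R$ generated by $Q$. It is perfect, since $[P,P]$ is an ideal of $R$ containing $Q$.

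Let $Z\subset P^*$ be the zero set of $\operatorname{gr}(I\cap A(P))$. It is a closed cone of positive dimension on which $f$ vanishes. It is stable under the connected algebraic group with Lie algebra $\operatorname{ad}P$, which exists because $P$ is perfect. By Borel's fixed point theorem, $Z$ contains a Borel-stable line $F\chi$.

The radical $N$ of the perfect algebra $P$ satisfies $N=[P,N]$ and acts nilpotently on $P^*$. It preserves $F\chi$, so it kills $\chi$. Hence $\chi(N)=0$. Therefore $\chi$ is a highest vector of $(P/N)^*$, and lies in $\mathfrak s^*$ for one simple factor $\mathfrak s$ of $P/N$. It follows that $Z$ contains the minimal nilpotent orbit $\mathcal O\subset\mathfrak s^*$.

The kernel of $P\to\mathfrak s$ is stable under all derivations of $P$, so it is an ideal of $R$. It does not contain $Q$, so it meets $Q$ trivially. Thus $Q$ embeds in $\mathfrak s$. In particular $\mathfrak s$ is classical, and its natural module $T$ has dimension greater than $n+2$.

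**Step 2: an element of small rank.** Identify $\mathfrak s^*$ with $\mathfrak s$ by the trace form. The restriction map $\mathcal O\to E^*$ is not dominant, since $f$ vanishes on its image. So its differential is nowhere surjective. This means that every $X\in\mathcal O$ commutes with some nonzero $u\in E$, and this $u$ preserves $\operatorname{im}X$.

The spaces $\operatorname{im}X$ are all the lines of $T$ in types $\mathfrak{sl}$ and $\mathfrak{sp}$, and all the isotropic planes in type $\mathfrak{so}$. Let $\Sigma=T\setminus\{0\}$ in the first two types. In the last, let $\Sigma$ be the smooth variety of nonzero isotropic vectors. Put $E'=E\oplus F\cdot1\subset\operatorname{End}T$.

We claim that every $v\in\Sigma$ is killed by a nonzero element of $E'$. Only the orthogonal case needs an argument. Isotropic vectors span $v^\perp$, so there is an isotropic $w\in v^\perp\setminus E'v$. Some nonzero $u\in E$ preserves $\langle v,w\rangle$. Then $uv\in\langle v,w\rangle\cap E'v=Fv$, proving the claim.

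We finish as in Amitsur's lemma on locally linearly dependent operators. Choose $v\in\Sigma$ with $\dim E'v$ maximal, and $0\ne y\in E'$ with $yv=0$. Near $v$, the kernels of the evaluation maps $E'\to T$ form a vector bundle. So $y$ extends to a local section $y(v')$ with $y(v')v'=0$. Differentiating shows that $y$ maps the tangent space of $\Sigma$ at $v$ into $E'v$.

This tangent space has codimension at most one in $T$, and $\dim E'v\le n-1$. Hence $\operatorname{rk}y\le n$. Since $y$ is not a scalar, Lemma 2 applies. ∎

### (3) implies (1) and (2)

By (R3), $L\subset V\otimes V'$, where $V'=V$ in types $\mathfrak{so},\mathfrak{sp}$. Choose independent vectors $p_1,p_2,p_3\in V$ and $q_1,q_2,q_3\in V'$ on which all pairings vanish. Put $x_{ij}=p_i\otimes q_j$ in type $\mathfrak{sl}$, and $x_{ij}=p_i\otimes q_j\mp q_j\otimes p_i$ in the other types. These elements of $L$ commute, and $\Delta=\det(x_{ij})$ is nonzero in both $S(L)$ and $U(L)$.

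The equivariant homomorphism $S(L)\to S(V\oplus V')$ sends $(x_{ij})$ to a matrix of rank at most two. Its kernel therefore contains $\Delta$. Its image is not locally finite, so (1) holds.

On $S(V)$, the element $x_{ij}$ acts as $p_i\partial_{q_j}$ or $p_i\partial_{q_j}\mp q_j\partial_{p_i}$. All these multiplications and derivations commute, so $\Delta$ annihilates $S(V)$. A coroot of a standard subalgebra has infinitely many eigenvalues on $S(V)$. Hence the annihilator of $S(V)$ satisfies (2). ∎

### The remaining assertions

Suppose $L$ is not finitary, and let $J$ be a nonzero proper Poisson ideal. For a perfect finite-dimensional $Q$, the zero set of $J\cap S(Q)$ is finite and invariant. It thus consists of fixed points, so it equals $\{0\}$. By (R1), $J$ has zero set $\{0\}$.

Now let $L$ be arbitrary, and let $I$ be a nonzero proper ideal other than the augmentation ideal. Then $I\cap L=0$. Either $L$ is finitary, or $U(L)/I$ is locally finite. In both cases $L$ embeds in a locally finite associative algebra, so it is diagonal by (R2). Conversely, such an embedding extends to a homomorphism from $U(L)$ to a unital locally finite algebra. Its kernel is nonzero, proper, and not the augmentation ideal. This proves Theorem A. ∎

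## 3. Poisson ideals as spaces of graphs

In Sections 3 and 4, $\mathfrak g$ is $\mathfrak{gl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$, and $S=S(\mathfrak g)$.

We shall encode an ideal by linear combinations of graphs made of paths and cycles. Modulo a nonzero ideal, the number of cycles of length at least two can be bounded, and (R5) controls them. Loops and paths are controlled by (R6).

### Notation

Put $\epsilon=-1$ in type $\mathfrak{sp}$ and $\epsilon=1$ otherwise. Put $\kappa=1$ in type $\mathfrak{gl}$ and $\kappa=2$ otherwise.

Let $V$ have basis $v_a$, $a\in\mathbb Z\setminus\{0\}$. Its nonzero pairings are $(v_i,v_{-i})=1$ and $(v_{-i},v_i)=\epsilon$ for $i>0$. As modules, $\mathfrak{so}_\infty=\Lambda^2V$ and $\mathfrak{sp}_\infty=S^2V$. They are spanned by the products $x_{ab}=-\epsilon x_{ba}$ of $v_a$ and $v_b$. The algebra $\mathfrak{gl}_\infty$ is spanned by the $x_{ab}$ with $a>0>b$, and in this type only these symbols are used.

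Let $G$ be the group of isometries fixing almost all $v_a$. In type $\mathfrak{gl}$ we also require them to preserve $\langle v_i:i>0\rangle$ and $\langle v_{-i}:i>0\rangle$. Every $\mathfrak g$-submodule of $S$ is $G$-stable. (In type $\mathfrak{so}$, a determinant $-1$ can be corrected on unused indices.) When $\kappa=2$, the group $G$ contains the *flip* $v_i\mapsto v_{-i}$, $v_{-i}\mapsto\epsilon v_i$ at each $i>0$.

Call an index $a'$ *fresh* for $m\in S$ if neither $a'$ nor $-a'$ occurs in $m$. For an index $a$ of $m$, some root vector then acts on $m$ as the derivation replacing $a$ by $a'$. In type $\mathfrak{gl}$, the indices $a,a'$ must have the same sign.

The weight $\mu$ of a monomial is given by
$$\mu_i=\#\{\text{occurrences of }i\}-\#\{\text{occurrences of }-i\}.$$
For $q\geq0$ set
$$a_i=2i-1,\qquad b_i=-2i,\qquad \Omega_q=\{a_1,b_1,\dots,a_q,b_q\}.$$
Let $\omega_q=(1,-1,\dots,1,-1,0,\dots)$ have $2q$ nonzero entries. Let $T_q$ be the span of the monomials of weight $\omega_q$ in which no index occurs twice; here $i$ and $-i$ count as different indices.

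Regard $x_{ab}$ as an edge joining $|a|$ to $|b|$. A monomial of $T_q$ is then a disjoint union of cycles and of $q$ paths whose ends are labelled by $\Omega_q$. Every other vertex is an integer $i>2q$, which we call *internal*.

Let $W_q\subset G$ be generated by the finitary permutations of $\{i>2q\}$ and, when $\kappa=2$, by the flips at these $i$. This group is locally finite. Let $D_q=(T_q)_{W_q}$ be the space of coinvariants. For a submodule $M\subset S$, let $D_q(M)$ be the image of $M\cap T_q$ in $D_q$.

### Graphs detect submodules

**Lemma 3.** *Let $M\subsetneq M'$ be submodules of $S^d(\mathfrak g)$. For some $q$ there is $m\in(M'\cap T_q)\setminus M$ whose class modulo $M$ is fixed by $W_q$. For this $q$ we have $D_q(M)\ne D_q(M')$.*

*Proof.* Among the weights $\mu$ of $M'/M$, first maximize $\|\mu\|=\sum|\mu_i|\le2d$, and then maximize the size of the support. If $|\mu_i|\ge2$, then $\mathfrak{sl}_2$-theory moves one unit of $\mu_i$ to a zero coordinate, contradicting maximality. So all $\mu_i\in\{0,\pm1\}$. Using $G$, we may assume $\mu=\omega_q$.

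Root vectors involving only coordinates beyond $2q$ increase $\|\mu\|$, so they kill $(M'/M)_\mu$. Hence the subgroup of $G$ supported on those coordinates fixes this weight space. For disconnected groups we again use an unused index. In particular $W_q$ fixes it.

Take $m\in M'_\mu\setminus M$. We modify $m$ within its class modulo $M$ until it lies in $T_q$.

Let $i>0$, and let $j>2q$ be a different, fresh index. For $t\in F$, the substitution
$$v_i\mapsto v_i+v_j,\qquad v_{-i}\mapsto t v_{-i}+(1-t)v_{-j}$$
is induced by an element of the group $SL_2$ acting on $\langle v_i,v_j\rangle$ and dually on $\langle v_{-i},v_{-j}\rangle$. Let $m(t)\in M'$ be the weight-$\mu$ component of the image of $m$. We claim that
$$m(t)\equiv m\pmod M\qquad\text{if }\mu_i\in\{0,1\}.$$
If $\mu_i=0$, this $SL_2$ fixes the class of $m$. If $\mu_i=1$, maximality of $\|\mu\|$ makes the class a highest vector of weight one. It then transforms like $v_i$, and the claim follows.

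If $\mu_i=1$, then in each monomial of $m(0)$ the index $i$ occurs once and $-i$ does not occur. The case $\mu_i=-1$ is symmetric. In this way we treat every $i\le2q$.

For $i>2q$, the indices $i$ and $-i$ occur equally often in each monomial. Let $r$ be the largest such multiplicity over all $i>2q$. Suppose that $r\ge2$ and that it is attained at $i$. Consider a monomial of $m(t)$ in which $i$ occurs $a$ times and $j$ occurs $b$ times. Then $a+b\le r$, and its coefficient is a constant multiple of $t^a(1-t)^b$.

The polynomials $1,t^r,(1-t)^r$ are linearly independent. So there are finitely many scalars $c_\nu,t_\nu$ with
$$\sum c_\nu=1,\qquad\sum c_\nu t_\nu^r=\sum c_\nu(1-t_\nu)^r=0.$$
In $\sum c_\nu m(t_\nu)\equiv m$, the multiplicities at $i$ and $j$ are less than $r$, and no other multiplicity has increased. After finitely many repetitions we obtain $m\in T_q$.

Finally, suppose that $m$ has the same image in $D_q$ as some $m_0\in M\cap T_q$. Then $m$ and $m_0$ have the same average over a sufficiently large finite subgroup of $W_q$. The average of $m$ is congruent to $m$ modulo $M$, while that of $m_0$ lies in $M$. This is a contradiction. ∎

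**Lemma 4.** *Let $K$ be a nonzero proper graded Poisson ideal of $S$. There are $k\ge1$ and an irreducible character $\chi_\lambda$ of $\mathfrak S_k$ such that*
$$\sum_{\sigma\in\mathfrak S_k}\chi_\lambda(\sigma)\,x_{c_1d_{\sigma(1)}}\cdots x_{c_kd_{\sigma(k)}}\in K \tag{3.1}$$
*whenever $c_i>0>d_i$ and the $2k$ indices have distinct absolute values.*

*Proof.* Apply Lemma 3 with $M=0$ and $M'$ a nonzero component of $K$. We obtain a nonzero $W_q$-invariant $m\in K\cap T_q$. Being invariant, it has no internal vertices. In type $\mathfrak{gl}$ it is therefore a polynomial in the $x_{a_ib_j}$.

In the other types, $\Omega_{2q}$ spans an isotropic subspace, all of whose linear automorphisms are induced by $G$. The zero set of $K\cap F[x_{ab}:a,b\in\Omega_{2q}]$ is thus a closed congruence-invariant set of skew-symmetric or symmetric matrices. It contains no matrix of rank at least $2q$. Otherwise it would contain all matrices of rank at most $2q$, and $m$ does not vanish on all of those. By the Nullstellensatz, $K$ contains a power of $\det(x_{a_ib_j})_{i,j\le2q}$.

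In every type, then, $K$ contains a nonzero polynomial in the $x_{a_ib_j}$. Take a weight component and polarize it fully in the row and column indices. This gives a nonzero element $\sum_\sigma t_\sigma\prod_{i=1}^k x_{a_ib_{\sigma(i)}}$ of $K$. The corresponding elements $\sum t_\sigma\sigma$ form a two-sided ideal of $F\mathfrak S_k$, which must contain a primitive central idempotent. Permuting indices gives (3.1). ∎

### Operations on graphs

Define the standard path and cycle with $n\ge1$ edges by
$$X^n_{ab}=x_{a,-i_1}x_{i_1,-i_2}\cdots x_{i_{n-1},b},\qquad 
\tau_n=x_{i_1,-i_2}x_{i_2,-i_3}\cdots x_{i_n,-i_1}.$$
Thus $X^1_{ab}=x_{ab}$ and $\tau_1=x_{i,-i}$. In a product, all internal vertices are taken distinct. When $\kappa=2$, reversing the edges and flipping the internal vertices gives the following relations in the coinvariants:
$$X^n_{ba}=(-1)^n\epsilon X^n_{ab},\qquad\tau_n=(-1)^n\tau_n. \tag{3.2}$$

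Now regard $\tau_n$ and $X^n_{ab}$ as independent commuting symbols of degree $n$. Let $P_q$ be spanned by those monomials in these symbols whose path subscripts list each element of $\Omega_q$ exactly once. In type $\mathfrak{gl}$ we allow only $X^n_{ab}$ with $a>0>b$.

Writing out the symbols gives a map $P_q\to D_q$. It is surjective, since flips bring any path or cycle to standard form up to sign. For a graded Poisson ideal $J$, let
$$J[q]\subset P_q$$
be the preimage of $D_q(J)$.

Let $\Gamma_q$ be the group of all permutations of $\Omega_q$ when $\kappa=2$. When $\kappa=1$, let it be the subgroup $\mathfrak S_q\times\mathfrak S_q$ of sign-preserving permutations. For $j\ge1$ define derivations by
$$\rho_jX^n_{ab}=X^{n+\kappa j}_{ab},\qquad\rho_j\tau_n=0,$$
$$\eta_jX^n_{ab}=\tfrac{n-1}{\kappa}X^{n+\kappa j}_{ab},\qquad\eta_j\tau_n=\tfrac n\kappa\,\tau_{n+\kappa j}.$$

**Lemma 5.** *The graded space $J[q]$ is stable under $\Gamma_q$, all $\rho_j$, all $\eta_j$, and multiplication by each $\tau_n$. Moreover $X^n_{a_{q+1}b_{q+1}}J[q]\subset J[q+1]$.*

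*Proof.* We realize each map by an operation that preserves $J$ and descends to the coinvariants. The action of $\Gamma_q$ comes from $G$. To adjoin a cycle or a path, move the internal vertices out of the way and multiply.

For $\rho_j$, replace an end $a$ by a fresh $u>0$, and multiply by a path $X^{\kappa j}_{a,-u}$ with fresh internal vertices. This operation descends to $D_q$. It sends $X^n_{ab}$ to $X^{n+\kappa j}_{ab}$. When $\kappa=2$, it also sends $X^n_{ba}$ to $X^{n+2j}_{ba}$, by (3.2). Sum over the positive ends if $\kappa=1$, and over all ends if $\kappa=2$. The result is $\kappa\rho_j$.

For $\eta_j$, choose distinct fresh $u,v>0$. For an internal vertex $i$, apply the derivations replacing $i$ by $u$ and $-i$ by $-v$, and multiply by $X^{\kappa j}_{v,-u}$. Monomials not containing $i$ are killed. Displaying the two positions occupied by $\pm i$, the operation on the others is
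$$y(i,-i)\longmapsto y(u,-v)X^{\kappa j}_{v,-u}. \tag{3.3}$$
Sum over $i$. This is compatible with renaming internal vertices, and the term for $i$ is compatible with flips at other vertices.

For the flip at $i$, the monomial $\epsilon y(-i,i)$ is sent to $\epsilon y(-v,u)X^{2j}_{v,-u}$. Flipping $u$ and $v$, and then using (3.2), turns this into
$$\epsilon y(v,-u)X^{2j}_{-v,u}=y(v,-u)X^{2j}_{u,-v}.$$
This is the right side of (3.3) with $u,v$ interchanged. So the operation descends to $D_q$. A path with $n$ edges has $n-1$ internal vertices, and a cycle has $n$. The operation is therefore $\kappa\eta_j$. ∎

## 4. The ascending chain condition in $S(\mathfrak g)$

Fix a nonzero proper graded Poisson ideal $K$, and take $k,\lambda$ from Lemma 4. We prove ACC for graded Poisson ideals containing $K$.

### Cycles

By Lemma 5, the graded algebra
$$C=F[\tau_2,\tau_3,\dots]\big/\big(K[0]\cap F[\tau_2,\tau_3,\dots]\big)$$
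carries the derivations $\eta_j$.

**Lemma 6.** *The graded subspaces of $C$ stable under all $\eta_j$ satisfy ACC.*

*Proof.* Take $k$ disjoint cycles, each of length at least two. Choose one edge $x_{c_id_i}$ from each, and multiply (3.1) by the remaining edges. This gives a relation in $C$, analogous to the trace identities of Razmyslov and Procesi.

The identity permutation contributes the original product with coefficient $\chi_\lambda(1)\ne0$. Every other permutation merges some of the cycles. So $C$ is spanned by products of fewer than $k$ of its generators. By (3.2), only the $\tau_n$ with $\kappa\mid n$ are needed.

Under $\tau_n\mapsto z^{n/\kappa}$, the operator $\eta_j$ becomes $z^{j+1}\partial_z$. Thus $C$ is a graded subquotient of $\bigoplus_{r<k}F[z]^{\otimes r}$. Graded subspaces are stable under $z\partial_z$, so (R5) applies. ∎

### Replacing the end labels by finitely many colours

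The use of superspaces here follows a standard idea from Kemer's theory of polynomial identities; compare [NSS]. Put $H=F^{2k|2k}$. For a $\Gamma_q$-module $M$ define
$$\Phi(M)=(M\otimes H^{\otimes\Omega_q})_{\Gamma_q},$$
using the sign rule on $H^{\otimes\Omega_q}$. This functor is exact.

**Lemma 7.** *If $M$ is a nonzero $\Gamma_q$-subquotient of $P_q/K[q]$, then $\Phi(M)\ne0$.*

*Proof.* Let $P_q^+\subset P_q$ be spanned by the monomials all of whose paths have the form $X^n_{a_ib_j}$. It is stable under $\mathfrak S_q\times\mathfrak S_q$ and generates $P_q$ under $\Gamma_q$. Let $B$ be its image in $P_q/K[q]$.

Suppose $q\ge k$. Apply (3.1) to the last edges of the paths ending at $b_1,\dots,b_k$. This shows that the central idempotent of $\lambda$, acting on these labels, kills $B$. Using first edges gives the same statement for $a_1,\dots,a_k$.

By the branching rule, every constituent of $B$ is labelled by a pair $(\alpha,\beta)$ of partitions neither of which contains $\lambda$. Since $\lambda$ fits in a $k\times k$ square, $\alpha_{k+1},\beta_{k+1}\le k$. These inequalities hold trivially if $q<k$.

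By (R4), every constituent of $B$ occurs in $(F^{k|k})^{\otimes q}\boxtimes(F^{k|k})^{\otimes q}$. The $\Gamma_q$-module induced from the latter embeds in $(F^{k|k}\oplus F^{k|k})^{\otimes\Omega_q}$. Hence every constituent of $P_q/K[q]$ occurs in $H^{\otimes\Omega_q}$. Irreducible $\Gamma_q$-modules are self-dual, so the lemma follows. ∎

The group $\Gamma_q$ acts transitively on the allowed oriented matchings of $\Omega_q$. The matching $\{(a_i,b_i)\}$ has the diagonal $\mathfrak S_q$ as its stabilizer. Therefore
$$\bigoplus_q\Phi(P_q)=F[\tau_1,\tau_2,\dots]\otimes\operatorname{Sym}(Y),\qquad Y=\bigoplus_{n\ge1}X^n\otimes H\otimes H,$$
where $\operatorname{Sym}$ denotes the free supercommutative algebra.

Let $J\supset K$ be a graded Poisson ideal. By Lemma 5, $\bigoplus_q\Phi(J[q])$ is an ideal of this algebra, and it contains $K[0]$. It thus corresponds to an ideal $J^\sharp$ of
$$\mathcal A=C\otimes F[\tau_1]\otimes\operatorname{Sym}(Y).$$

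Call an ideal of $\mathcal A$ *admissible* if it is homogeneous for both the degree and the number $q$ of paths, and is stable under all $\rho_j$ and $\eta_j$. Each $J^\sharp$ is admissible. Lemmas 3 and 7 give
$$K\subset J\subsetneq J'\quad\Longrightarrow\quad J^\sharp\subsetneq J'^\sharp. \tag{4.1}$$

### Leading coefficients

The next argument follows D. E. Cohen's method of deriving basis theorems from Higman's lemma.

**Proposition 8.** *The admissible ideals of $\mathcal A$ satisfy ACC.*

*Proof.* A *colour* is a pair $c=(p,h)$, where $1\le p\le\kappa$ and $h$ belongs to a fixed homogeneous basis of $H\otimes H$. Order the finite set of colours. The variables
$$y_{n,c}=X^{\kappa n+p}\otimes h\qquad(n\ge0)$$
form a basis of $Y$, and $\rho_jy_{n,c}=y_{n+j,c}$. Order them lexicographically by $(n,c)$. Write $y_{n,c}^+=y_{n+1,c}$.

As a $C$-module, $\mathcal A$ has a basis of monomials
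$$m=\tau_1^sy_1\cdots y_q,\qquad y_1\ge\dots\ge y_q,$$
in which no odd variable is repeated. Compare monomials with the same $q$ by the following criteria, in order:

1. the one with larger $s$ is larger;
2. the one with **smaller** total degree in the $y$'s is larger;
3. the one with lexicographically larger $(y_1,\dots,y_q)$ is larger.

This order is preserved by multiplication by a variable, whenever the products are nonzero. Only finitely many monomials have degree below a given bound.

For an admissible ideal $N$, let $\operatorname{in}_m(N)\subset C$ be the span of those $f$ for which $N$ contains a bihomogeneous element
$$fm+\text{(terms with smaller monomials)}.$$
We establish four properties.

**(a) The space $\operatorname{in}_m(N)$ is graded and stable under every $\eta_j$.** Applying $\eta_j$ to a factor $\tau_1$ lowers $s$, and applying it to a variable $y$ raises the $y$-degree. Both make a monomial smaller. So $\eta_j$ sends the displayed element to $\eta_j(f)m$ plus smaller terms.

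**(b) If $N\subsetneq N'$, then $\operatorname{in}_m(N)\ne\operatorname{in}_m(N')$ for some $m$.** Otherwise, in some bidegree, take an element of $N'\setminus N$ with least leading monomial. Subtracting an element of $N$ with the same leading term gives a contradiction.

**(c) For $1\le l\le q$, put $m^{[l]}=\tau_1^sy_1^+\cdots y_l^+y_{l+1}\cdots y_q$. Then $\operatorname{in}_m(N)\subset\operatorname{in}_{m^{[l]}}(N)$.**

On $\operatorname{Sym}^q(Y)$, the operator $\rho_j$ is the $j$th power sum of the shifts $y\mapsto y^+$ in the $q$ tensor factors. By Newton's identities, the $l$th elementary symmetric function $\sigma_l$ of these shifts preserves the component of $N$ with $q$ paths. The operator $\sigma_l$ is $C[\tau_1]$-linear, and it sums over all ways of shifting $l$ factors.

If $y_i>y_j$, shifting $y_i$ instead of $y_j$ gives a lexicographically larger multiset of variables. So the leading monomial of $\sigma_lm$ is $m^{[l]}$. This monomial is already sorted and has no repeated odd variable. Its coefficient counts choices among equal even variables, so it is a positive integer. Finally, $m'<m$ implies $m'^{[l]}<m^{[l]}$. This proves (c).

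For the last property, attach to $m=\tau_1^sy_{n_1,c_1}\cdots y_{n_q,c_q}$ the word
$$\tau_1^s\;c_1\,\bullet^{\,n_1-n_2}\,c_2\,\bullet^{\,n_2-n_3}\cdots c_q\,\bullet^{\,n_q}.$$
Its alphabet, consisting of $\tau_1$, $\bullet$ and the colours, is finite. Write $m\preceq m'$ if the word of $m$ is a scattered subword of the word of $m'$.

**(d) If $m\preceq m'$, then $\operatorname{in}_m(N)\subset\operatorname{in}_{m'}(N)$.** The embedding of words selects factors $y_{n'_1,c_1},\dots,y_{n'_q,c_q}$ of $m'$ such that
$$\delta_l=(n'_l-n'_{l+1})-(n_l-n_{l+1})\ge0\qquad(1\le l\le q),$$
where $n_{q+1}=n'_{q+1}=0$. For each $l$, apply the operation $m\mapsto m^{[l]}$ exactly $\delta_l$ times. The result is the divisor $\tau_1^s\prod_l y_{n'_l,c_l}$ of $m'$. Now use (c), and multiply by the remaining factors of $m'$. This proves (d).

Suppose that $N_1\subsetneq N_2\subsetneq\cdots$ are admissible. By (b), choose $m_i$ with $\operatorname{in}_{m_i}(N_i)\subsetneq\operatorname{in}_{m_i}(N_{i+1})$. By (R6), there are $i_1<i_2<\cdots$ with $m_{i_1}\preceq m_{i_2}\preceq\cdots$. By (d),
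$$\operatorname{in}_{m_{i_r}}(N_{i_r})\subsetneq\operatorname{in}_{m_{i_r}}(N_{i_r+1})\subset\operatorname{in}_{m_{i_{r+1}}}(N_{i_{r+1}})$$
for all $r$. In view of (a), this contradicts Lemma 6. ∎

**Corollary 9.** *The Poisson ideals of $S(\mathfrak{gl}_\infty)$, $S(\mathfrak{sl}_\infty)$, $S(\mathfrak{so}_\infty)$ and $S(\mathfrak{sp}_\infty)$ satisfy ACC.*

*Proof.* Passing to associated graded ideals preserves strict inclusions, so it suffices to consider graded Poisson ideals. In an infinite strictly ascending chain, the second term $K$ is nonzero and proper. For $\mathfrak{gl}_\infty$, $\mathfrak{so}_\infty$ and $\mathfrak{sp}_\infty$, such a chain is excluded by (4.1) and Proposition 8.

Finally, $S(\mathfrak{gl}_\infty)=S(\mathfrak{sl}_\infty)[x_{1,-1}]$, so extension of ideals from $S(\mathfrak{sl}_\infty)$ is injective. It preserves Poisson ideals, because $x_{1,-1}$ acts on any given element as $x_{1,-1}-x_{j,-j}\in\mathfrak{sl}_\infty$ for a fresh $j$. ∎

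## 5. Proof of Theorem B

**Finitary algebras.** By (R3), a finitary $L$ contains a union $\mathfrak g$ of a chain of standard subalgebras, isomorphic to $\mathfrak{sl}_\infty$, $\mathfrak{so}_\infty$ or $\mathfrak{sp}_\infty$.

Any standard subalgebra can be moved into $\mathfrak g$ by the adjoint group of a larger standard subalgebra $\mathfrak s$. This follows from Witt's theorem, or from a change of dual bases in type $\mathfrak{sl}$. That group preserves $J\cap S(\mathfrak s)$ for every Poisson ideal $J$ of $S(L)$. Hence $J$ is determined by $J\cap S(\mathfrak g)$, and Corollary 9 proves part (1).

For an ideal $I\subset U(L)$, the ideal $\operatorname{gr}I$ is Poisson, and $I\mapsto\operatorname{gr}I$ preserves strict inclusions. This proves part (2) for finitary $L$.

**Other locally simple algebras.** In countable dimension this case also follows from [PP1] and Zhilinskii's classification. We give a direct proof.

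Let $L$ be locally simple and not finitary, and let $0\ne I\subset U(L)$. Fix an $\mathfrak{sl}_2$-triple in $L$ with semisimple element $h$. By Theorem A, $U(L)/I$ is locally finite, so $h$ satisfies a nonzero polynomial modulo $I$. Let $c$ be a positive integer bounding its integer roots.

Apply Lemma 2 with $E=Fh$. Since $L$ is not finitary, every finite subset of $L$ lies in a classical simple subalgebra $\mathfrak s$ that contains the triple and on whose natural module $h$ has rank $r>4c+4$.

Choose positive roots of $\mathfrak s$ so that $h$ is dominant. The eigenvalues of $h$ on the natural module are integers symmetric about zero, and $r/2$ of them are positive. The fundamental weights $\varpi_i$ therefore satisfy:

- $\varpi_i(h)\ge\min(i,N-i,r/2)$ for $\mathfrak{sl}_N$;
- $\varpi_i(h)\ge\min(i,r/2)$ for non-spin weights in the other types;
- $\varpi_i(h)\ge r/4-1>c$ for spin weights.

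Thus at most $(c+1)^{2c}$ dominant integral weights $\nu$ satisfy $\nu(h)\le c$. It follows that the finite-dimensional semisimple algebra $U(\mathfrak s)/(I\cap U(\mathfrak s))$ has at most $(c+1)^{2c}$ simple factors.

Any finite strict chain of ideals containing $I$ remains strict after intersection with $U(\mathfrak s)$, for a sufficiently large $\mathfrak s$ of this kind. Its length is therefore at most $(c+1)^{2c}$. This completes the proof of Theorem B. ∎
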